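\documentclass[reqno]{amsart}
\usepackage{amssymb,natbib,enumitem,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Chemical balls in random interlacements]{The limiting shape of chemical balls for random interlacements with low intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K35; Secondary 60G50, 60J80.}
\keywords{Random interlacements, chemical distance, time constant, capacity of the range, branching random walk.}

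\begin{abstract}
At large scales the chemical distance in random interlacements of intensity $u$ is described by a norm $\rho_u$. In dimensions $d\geq5$, Hern\'andez-Torres, Procaccia and Rosenthal bounded this norm between $u^{-1/2+\vep}$ and $u^{-1/2}$, and conjectured that $u^{1/2}\rho_u$ converges to a multiple of the Euclidean norm as $u\to0$. We prove the conjecture, and express the constant through the capacity and the graph distance of a single random walk range. For the graph of traversed edges we also obtain the exact asymptotics in the critical dimension $d=4$, where the limiting shape is again a Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the large scale geometry of random interlacements on $\bbz^d$, $d\geq4$, when the intensity $u$ is small. The model, introduced by \cite{Sz}, is a Poisson cloud of doubly infinite simple random walk trajectories. Their union is a connected graph for every $u>0$, and its graph metric is called the chemical distance. Definitions are given in Section \ref{sec:pre}.

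\cite{CP} proved a shape theorem for this metric: large chemical balls, after rescaling, approach the unit ball of a deterministic norm $\rho_u$. Two questions arise when the graph becomes sparse. How fast does $\rho_u$ grow? Does its unit ball keep any memory of the lattice? For $d\geq5$, \cite{HPR} proved an upper bound of order $u^{-1/2}$ and a lower bound of order $u^{-1/2+\vep}$. They conjectured that $u^{1/2}\rho_u$ converges to a constant multiple of the Euclidean norm. Theirs are the best bounds of which we are aware. We settle the conjecture by showing that
\begin{equation}\label{e:intro}
\lim_{u\to0}u^{1/2}\rho_u(x)=\frac a2\sqrt{\frac d\kappa}\,|x|,\qquad d\geq5 .
\end{equation}
Here $\kappa n$ is the asymptotic capacity of an $n$-step random walk range, and $an$ is the asymptotic graph distance between its endpoints. The result holds for both of the usual definitions of the interlacement graph, with constants adapted to the definition. We also treat $d=4$, where logarithmic factors enter the normalization.

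The idea comes from extreme value theory. To describe the extremal clusters of semi-exponential processes, \cite{CS} study how the range of one renewal process is hit by many independent copies; see Theorem 2.3 and Appendix A there. A last visit decomposition turns the hitting probability into a capacity. The capacity of a portion of the range is asymptotically proportional to its number of steps, and repeated intersections far apart are negligible. The copies therefore land on the first range as a Poisson process that is homogeneous in the clock of that range.

We apply this principle to interlacement trajectories, and iterate it. Informally, a trajectory is hit by others at rate $u\kappa$ per step, and each hit opens two new directions of travel. An explorer thus sees a branching Brownian motion with growth rate $2u\kappa$ and variance $1/d$ per coordinate. Its front moves at the speed $2\sqrt{u\kappa/d}$ in every direction, which suggests \eqref{e:intro}. The work lies in justifying this picture over arbitrarily large distances at a fixed $u$. At such distances trajectories are met repeatedly, and geodesics can use rare shortcuts.

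Several other ingredients are borrowed. Fast lineages are found by the embedded branching process argument of \cite{Ki} and \cite{Bi}. They are joined together by the capacity growth method of \cite{RS}. The passage to large scales uses the sprinkling of \cite{Sz}, within a renormalization in the spirit of \cite{DRS}. Capacity estimates and branching comparisons were combined earlier by \cite{EP}, to find the order of the percolation threshold for thin Wiener sausages.

Section \ref{sec:pre} sets up capacity, the interlacement graph and the time scales, and states the estimates we need about individual trajectories. Section \ref{sec:main} contains the two limit theorems and their proofs. The estimates of Section \ref{sec:pre} are proved in two appendices.

The restriction $d\geq4$ ensures that many trajectories pass through a ball whose radius is the distance between successive hits. This fails for $d=3$, and we make no claim in that dimension. For $d=4$ we consider only the graph of traversed edges.

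We use the following notation. The Euclidean norm is $|x|$, and $B(x,r)$ is the set of lattice points within distance $r$ of $x$. Limits are taken as $u\to0$ unless stated otherwise, and $u$ is always assumed small enough.
\begin{enumerate}[label=(\alph*)]
\item $c,C$ are positive constants that may change from line to line. They may depend on $d$ and on parameters declared fixed, but never on $u$.
\item $f\lesssim g$ means $f\leq Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$.
\item $f\sim g$ means $f/g\to1$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Random Walks and Capacity}

The facts in this subsection can be found in \cite{LL}. Under $\PP_x$, let $(S_j)_{j\in\bbz}$ be a two-sided simple random walk with $S_0=x$. Its transition probabilities are $p_j(x,y)$, and $G=\sum_{j\geq0}p_j$. We write $S[i,j]$ both for a portion of the walk and for its range. We have
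\begin{equation}\label{e:basic}
p_j(x,y)\lesssim j^{-d/2},\qquad \PP_x\{\diam S[0,n]>r\sqrt n\}\lesssim e^{-cr^2}.
\end{equation}
For a finite set $A$ let $e_A(y)=\PP_y\{S[1,\infty)\cap A=\emptyset\}$, $y\in A$, and $\capa(A)=\sum_{y\in A} e_A(y)$. Capacity is monotone and subadditive, $\capa(A)\leq\#A$, and $\capa B(x,r)\asymp r^{d-2}$ for $r\geq1$. For every nonzero measure $\mu$ on $A$,
\begin{equation}\label{e:energy}
\capa(A)\geq \mu(A)^2\Big/\sum_{x,y}\mu(x)G(x,y)\mu(y).
\end{equation}
The last visit decomposition is the identity
\begin{equation}\label{e:last}
\PP_x\{\text{the last visit to $A$ occurs at time $j$}\}=\sum_{y\in A}p_j(x,y)e_A(y),\qquad j\geq0.
\end{equation}
Together with \eqref{e:basic}, it gives
\begin{equation}\label{e:late}
\sup_x\PP_x\{S[j,\infty)\text{ meets }A\}\lesssim \capa(A)\,j^{1-d/2}.
\end{equation}

\subsection{Random Interlacements}

The interlacement of intensity $u$ is a Poisson process of doubly infinite trajectories modulo time shift; see \cite{Sz}. For a finite set $A$, the trajectories that meet $A$, parametrized from their first entrance, have the intensity measure
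\[
u\sum_{y\in A}\PP_y\{\,\cdot\,,\ S(-\infty,-1]\cap A=\emptyset\}.
\]
Their number is thus Poisson with mean $u\capa(A)$, and their forward parts are independent simple random walks.

The vertices of the graph $\cI^u$ are the visited sites. In the \emph{trace graph} the edges are those traversed by the trajectories. In the \emph{induced graph} all lattice edges between visited sites are present.

\begin{assumption}\label{ass}
Either $d\geq4$ and $\cI^u$ is the trace graph, or $d\geq5$ and $\cI^u$ is the induced graph. We put $\cN=\{0\}$ in the first case and $\cN=B(0,1)$ in the second.
\end{assumption}

The \emph{sausage} of a set $A$ is $A+\cN$. A \emph{visit} is a trajectory together with a time. Two visits are \emph{in contact} if their positions differ by an element of $\cN$, and two portions of trajectories are in contact if they contain such visits. Every path in $\cI^u$ lifts to a sequence of visits in which successive terms are either consecutive on a trajectory or in contact.

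Let $\hat x$ be the vertex of $\cI^u$ closest to $x\in\bbz^d$, with ties broken in a translation invariant way. Let $D(x,y)$ be the graph distance in $\cI^u$ between $\hat x$ and $\hat y$. It is integrable by Proposition \ref{p:glue} below, so the subadditive ergodic theorem gives
\begin{equation}\label{e:rho}
\rho_u(x)=\lim_{n\to\infty}\frac{\EE D(0,nx)}n=\lim_{n\to\infty}\frac{D(0,nx)}n\quad\text{a.s.},\qquad x\in\bbz^d.
\end{equation}
The homogeneous continuous extension of $\rho_u$ to $\bbr^d$ is the norm in the shape theorem.

Given $n\geq1$, cut each trajectory into \emph{blocks} of $n$ steps, with a phase chosen independently and uniformly modulo $n$. Consecutive blocks of a trajectory are called \emph{neighbours}. For a nonnegative functional $F$,
\begin{equation}\label{e:palm}
\EE\sum_{\text{blocks}}F(\text{the trajectory, with time $0$ at the start of the block})=\frac un\sum_{x}\EE_xF(S).
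\end{equation}
To see this, sum first over all visits to $x$, and decompose according to the time elapsed since the first visit to $x$. This gives $u\EE_xF(S)$, and each visit starts a block with probability $1/n$. By the Mecke formula, $F$ may also depend on the other trajectories. On the right hand side these form an independent interlacement.

\subsection{Time Scales and Blocks}

Let $d_n$ be the distance between $S_0$ and $S_n$ in the graph (trace or induced) generated by $S[0,n]$ alone. Put
\[
\psi(n)=\EE\capa(S[0,n]+\cN),\qquad g(n)=\EE d_n .
\]
Both sequences are subadditive, and as $n\to\infty$,
\begin{equation}\label{e:psi}
\psi(n)\sim\kappa n\quad(d\geq5),\qquad \psi(n)\sim\frac{\pi^2}8\frac n{\log n}\quad(d=4).
\end{equation}
The constant $\kappa$ is positive by \cite{JO}, and the second relation is from \cite{ASS}. Define
\begin{equation}\label{e:t}
t=\min\{n:u\psi(n)\geq1\},\qquad \Lambda=ut^{d/2-1},\qquad\gamma=g(t)/t .
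\end{equation}
Thus $t$ is the time between successive hits on a trajectory, and $\Lambda$ is the order of the number of trajectories that meet $B(0,\sqrt t)$. We have $\Lambda\asymp t^{d/2-2}$ for $d\geq5$ and $\Lambda\asymp\log t$ for $d=4$. An event is called \emph{overwhelming} if its complement has probability $O(\Lambda^{-q})$ for every $q$. We also use
\[
h=\lfloor\Lambda^{1/(10d)}\rfloor,\qquad \sigma=\lfloor t/h^2\rfloor,\qquad
m=\begin{cases}\lfloor\sqrt t\rfloor,&d\geq5,\\ \lfloor t/(\log t)^{10}\rfloor,&d=4.\end{cases}
\]
By \eqref{e:psi}, $u\psi(n)\sim n/t$ uniformly in $m\leq n\leq t$.

\begin{proposition}\label{p:lln}
If $d\geq5$, then $g(n)/n\to a\in(0,1]$ as $n\to\infty$. If $d=4$, then $g(n)\gtrsim n(\log n)^{-2/3}$. In both cases, uniformly in $\sigma\leq n\leq t$, we have $g(n)\sim\gamma n$, and the ratios $d_n/g(n)$ and $\capa(S[0,n]+\cN)/\psi(n)$ converge to $1$ in probability.
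\end{proposition}

For the trace graph with $d\geq5$, a law of large numbers for the graph distance goes back to \cite{Cr}. The next theorem is our counterpart of the hitting formula of \cite{CS}.

\begin{theorem}\label{t:hit}
Fix $C_0$. The following hold uniformly over $\sigma\leq n\leq t$, $M\geq2$, and sets $A$ with $\capa(A)\leq C_0\psi(t)$ and $\#A\leq C_0t$:
\begin{gather}
\capa(A)\leq\frac1n\sum_x\PP_x\{S[0,n]\text{ meets }A\}\leq(1+C/h)\capa(A),\label{e:hit1}\\
\frac1n\sum_x\PP_x\{S[0,n]\text{ meets }A,\ \diam S[0,n]>M\sqrt n\}\lesssim e^{-cM^2}\capa(A)+o(\psi(t)).\label{e:hit2}
\end{gather}
\end{theorem}

Fix $\vep\in(0,1/10)$ and consider blocks of $\sigma$ steps. A block is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item its Euclidean diameter is at most $h^{1/10}\sqrt\sigma$;
\item its sausage has capacity at most $(1+\vep)\psi(\sigma)$;
\item the graph that it generates has diameter at most $(1+\vep)\gamma\sigma$.
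\end{enumerate}
A block is \emph{clean} if
\begin{enumerate}[label=(C\arabic*)]
\item its endpoints are at distance at least $(1-\vep)\gamma\sigma$ in the graph that it generates;
\item its contacts with the preceding block occur during its first $m$ steps, and those with the following block during its last $m$ steps;
\item it is in contact with no block other than itself and its two neighbours.
\end{enumerate}
Let $\Omega_\vep$ be the event that every block meeting $B(0,\Lambda\sqrt t)$ is regular, and that at most $\vep h$ among it and the next $h-1$ blocks of its trajectory fail to be clean.

\begin{proposition}\label{p:good}
The event $\Omega_\vep$ is overwhelming.
\end{proposition}

Here is one consequence. Take $j$ portions of trajectories, with $n$ steps in total, each starting in contact with the end of the previous one. Suppose that the first starts in $B(0,\Lambda\sqrt t/2)$ and that $n+j\sigma\leq t\Lambda^{1/2}$. These portions use at most $n/\sigma+2j$ blocks. On $\Omega_\vep$, (R1) shows inductively that they stay in $B(0,\Lambda\sqrt t)$. By (R3), the chemical distance between the two ends is then at most
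\begin{equation}\label{e:convert}
(1+\vep)\gamma(n+2j\sigma)+j .
\end{equation}

The last three statements were about single trajectories and are proved in Appendix \ref{app:A}. The following two concern the whole graph and are proved in Appendix \ref{app:B}. Let $\Delta(x)$ be the largest chemical distance between two vertices of $\cI^u$ lying in $B(x,|\hat x-x|+2\sqrt t)$. Note that $D(x,y)\leq\Delta(x)$ when $|x-y|\leq\sqrt t$.

\begin{proposition}\label{p:glue}
For every fixed $\delta>0$, $\|\Delta(0)\|_2\lesssim\gamma t\Lambda^\delta$.
\end{proposition}

\begin{lemma}\label{l:dec}
There are $c,C$ depending only on $d$ with the following property. Let $B_1,B_2$ be balls of radius $r\geq1$ whose centres are at distance $s$. Let $\delta\in(0,1)$ satisfy $(s/r)^{d-2}\geq C/\delta$. If $E_i$ is an increasing event determined by the graph inside $B_i$, then for every $v>0$,
\[
\PP^v(E_1\cap E_2)\leq\PP^{(1+\delta)v}(E_1)\,\PP^{(1+\delta)v}(E_2)+\exp\{-c\delta vr^{d-2}\},
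\]
where the superscript denotes the intensity.
\end{lemma}

\section{Limit Theorems for the Chemical Distance}\label{sec:main}

Assumption \ref{ass} is in force throughout. The normalizing constant is
\begin{equation}\label{e:bu}
b_u=\frac{\sqrt d}2\,\frac{g(t)}{\sqrt t}=\frac{\sqrt d}2\,\gamma\sqrt t .
\end{equation}
Our first theorem is a law of large numbers that holds uniformly over all distances slightly larger than $\sqrt t$.

\begin{theorem}\label{t:1}
We have
\[
\lim_{u\to0}\ \sup_{z\in\bbz^d:\,|z|\geq h\sqrt t}\ \EE\left|\frac{D(0,z)}{b_u|z|}-1\right|=0 .
\]
\end{theorem}

The second theorem identifies the limiting shape.

\begin{theorem}\label{t:2}
We have $\rho_u(x)/b_u\to|x|$ uniformly on compact subsets of $\bbr^d$. In particular, $b_u\{x:\rho_u(x)\leq1\}$ converges to the Euclidean unit ball in the Hausdorff metric. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $d\geq5$, then \eqref{e:intro} holds;
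\item if $d=4$, then $\rho_u(x)\sim|x|\,g(t)/\sqrt t$ for $x\neq0$, where $t\sim 8\log(1/u)/(\pi^2u)$.
\end{enumerate}
\end{theorem}

\begin{remark}{\rm
For $d=4$ it is known that $g(n)=n(\log n)^{-1/2+o(1)}$; see \cite{CrS}. Hence $b_u=u^{-1/2}(\log(1/u))^{o(1)}$. The longer wait between hits is offset, to leading logarithmic order, by the shortcuts within each trajectory. The proofs do not use this remark.}
\end{remark}

We reduce the theorems to three statements. Call a point $x$ \emph{$(L,\beta)$-fast} if $\cI^u$ contains a path within $B(x,3L)$ whose endpoints are at least $L$ apart and whose length is less than $\beta L$.

\begin{proposition}\label{p:upper}
For every $\vep>0$ there is $\ell=\ell(u)\asymp h^{1/4}\sqrt t$ such that $\EE D(0,z)\leq(1+\vep)b_u\ell$ whenever $|z|\leq\ell$.
\end{proposition}

\begin{proposition}\label{p:local}
Let $L=\lceil h^{2/3}\sqrt t\rceil$. For every $\vep\in(0,1)$, the probability that $0$ is $(L,(1-\vep)b_u)$-fast tends to $0$.
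\end{proposition}

\begin{proposition}\label{p:lower}
For every $\vep\in(0,1)$,
\[
\sup_{|z|\geq h\sqrt t}\PP\{D(0,z)<(1-\vep)b_u|z|\}\to0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Any $z$ with $|z|\geq h\sqrt t$ is a sum of at most $(1+o(1))|z|/\ell$ lattice vectors of norm at most $\ell$. By the triangle inequality, stationarity and Proposition \ref{p:upper}, the variable $Y=D(0,z)/(b_u|z|)$ satisfies $\EE Y\leq1+o(1)$ uniformly in $z$. By Proposition \ref{p:lower}, $\EE(1-Y)_+\to0$ uniformly. Since $|Y-1|=Y-1+2(1-Y)_+$, Theorem \ref{t:1} follows.

Take $z=nx$ and let $n\to\infty$ with $u$ fixed. By \eqref{e:rho}, $\rho_u(x)/(b_u|x|)\to1$ uniformly over nonzero lattice vectors. By homogeneity and continuity the same holds over all $x\neq0$. Parts (i) and (ii) follow from \eqref{e:psi}, \eqref{e:t} and Proposition \ref{p:lln}.
\end{proof}

It remains to prove the three propositions.

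\begin{proof}[Proof of Proposition \ref{p:upper}]
Fix $0<w<2/\sqrt d$. We will fix a small $\delta$ with $1/\delta\in\bbz$, and then a large integer $T$. Put $n=\lfloor\delta t\rfloor$ and $u'=(1-\delta)u$. Split the interlacement into two independent clouds, of intensities $\delta u$ and $u'$.

\emph{Step 1: an independent system.} A \emph{tip} is a simple random walk whose steps have not been examined. Its position is its starting point. A tip reproduces as follows.

Run its first $n$ steps. The rest of the walk is its \emph{straight child}. Let $A$ be the sausage of the portion between the times $\lceil\delta n\rceil$ and $n$. If $\capa(A)\leq\psi(t)$, we \emph{probe} $A$, by drawing a fresh Poisson collection of two-sided walks with the intensity
\begin{equation}\label{e:probe}
\frac{u'}n\sum_x\PP_x\{\,\cdot\,,\ S[0,n]\text{ meets }A\}.
\end{equation}
If the collection is nonempty, choose one of its walks uniformly. Then $S[n,\infty)$ and the time reversal of $S(-\infty,0]$ are two \emph{side children}. Given all examined steps, the children are independent simple random walks. The positions therefore form a branching random walk with at most three children per individual.

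Let $\nu$ be the mean measure of the displacements of the side children. By Proposition \ref{p:lln} and \eqref{e:hit1}, the mass of \eqref{e:probe} converges in probability to $\delta(1-\delta)^2$. Apply \eqref{e:basic} to the parent and \eqref{e:hit2} to the chosen walk, with $M=\delta^{-1/4}/3$. This gives
\begin{equation}\label{e:nu}
\liminf_{u\to0}\nu\bigl(B(0,\delta^{1/4}\sqrt t)\bigr)\geq2\delta(1-o_\delta(1)),
\end{equation}
where $o_\delta(1)$ tends to $0$ as $\delta\to0$.

\emph{Step 2: fast descendants.} A \emph{round} consists of $J=T/\delta$ generations. At its end we count only those descendants whose lineage has exactly $k=2T$ side steps during the round. Their displacements have the mean measure $\binom Jk\nu^{*k}*p_{(J-k)n}(0,\cdot)$. We have
\[
\binom Jk(2\delta)^k\geq(1-2\delta)^k\frac{k^k}{k!}.
\]
Also, $S_{(J-k)n}/\sqrt t$ is asymptotically centred normal with variance $(1-2\delta)T/d$ per coordinate. Let $|y|\leq(wT+1)\sqrt t$. By \eqref{e:nu} and Stirling's formula, the mean number of counted descendants with displacement in $B(y,\sqrt t)$ is, for small $u$ and uniformly in $y$, at least
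\[
\exp\bigl\{T\bigl(2-dw^2/2-o_\delta(1)\bigr)-O(\log T)\bigr\}.
\]
Since $dw^2/2<2$, we can fix $\delta$ as small as we like, and then $T$, so that this mean is at least $2$.

Put $N=\lfloor h^{1/4}\rfloor$ and $\ell=NwT\sqrt t$, and let $|z|\leq\ell$. The cloud of intensity $\delta u$ has a Poisson number of trajectories meeting $B(0,\sqrt t)$, with mean of order $\Lambda$. With overwhelming probability we can thus take the forward parts of $N$ of them as initial tips. After round $j$, keep $N$ of the counted descendants located in $B(jz/N,\sqrt t)$. Each tip contributes at most $3^J$ of these, and at least $2$ on average, independently of the other tips. By Hoeffding's inequality, all $N$ rounds can be completed with overwhelming probability. The total number of probes is at most $CN^2\lesssim h^{1/2}$.

\emph{Step 3: embedding in the interlacement.} Let $A_1,A_2,\ldots$ be the probed sets, in order. Call a walk of the $i$th collection \emph{faulty} if it meets $A_1\cup\dots\cup A_{i-1}$, or if $S[jn,(j+1)n]$ meets $A_i$ for some $j\neq0$.

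Cut the cloud of intensity $u'$ into blocks of $n$ steps. Consider its trajectories that avoid $A_1,\ldots,A_{i-1}$ and meet $A_i$ in exactly one block. The set $A_i$ is determined by the initial tips and the earlier probes. Given these, the trajectories just described form a Poisson process. By \eqref{e:palm}, its intensity is that of the nonfaulty walks in \eqref{e:probe}. We may therefore build each collection from these trajectories, adding independent faulty walks. The system keeps its law. If no faulty walk is drawn, all of its walks belong to the interlacement.

We now bound the expected number of faulty walks. The mean number of trajectories meeting $A_i$ is $u'\capa(A_i)$. By \eqref{e:hit1}, the mean number of blocks meeting $A_i$ exceeds this by $O(1/h)$. Hence the walks that meet $A_i$ in more than one block have mass $O(1/h)$ in \eqref{e:probe}.

Any other faulty walk meets both $A_i$ and some $A_j$, $j<i$. Decompose according to which of the two sets is entered first, and use \eqref{e:last}. The mass of such walks is at most
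\begin{equation}\label{e:two}
2u\sum_{x\in A_i}\sum_{y\in A_j}e_{A_i}(x)G(x,y)e_{A_j}(y).
\end{equation}
The location of $A_i$ includes the displacement of its tip over the first $\lceil\delta n\rceil$ steps. This displacement is independent of the shape of $A_i$ and of $A_j$. Averaging over it replaces $G$ by a quantity of order at most $t^{1-d/2}$. So \eqref{e:two} has mean at most $Cu\psi(t)^2t^{1-d/2}\lesssim1/\Lambda$. Summing over probes and pairs of probes, a faulty walk is drawn with probability at most
\[
Ch^{1/2}/h+Ch/\Lambda\lesssim h^{-1/2}.
\]

\emph{Step 4: the length of the path.} Outside an event of probability $O(h^{-1/2})$, the event $\Omega_\vep$ occurs and a lineage joins $B(0,\sqrt t)$ to $B(z,\sqrt t)$ within the interlacement. A straight step uses one portion of at most $n$ steps, and a side step uses two. The lineage thus has at most $N(J+k)$ portions, and \eqref{e:convert} gives
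\[
D(0,z)\leq\Delta(0)+\Delta(z)+(1+\vep)(1+2\delta+o(1))\gamma tNT .
\]
On the exceptional event we use the Cauchy--Schwarz inequality and the bound $\|D(0,z)\|_2\lesssim N\|\Delta(0)\|_2$. By Proposition \ref{p:glue} with exponent $1/(100d)$, we have $\|\Delta(0)\|_2=o(\gamma tN)$. Since $Nh^{-1/4}\leq1$, it follows that
\[
\EE D(0,z)\leq(1+\vep)(1+2\delta+o(1))\,\frac2{w\sqrt d}\,b_u\ell .
\]
We may take $\vep$ and $\delta$ arbitrarily small and $w$ arbitrarily close to $2/\sqrt d$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Fix a small $\vep$ and use blocks of $\sigma$ steps. It suffices to prove the statement with $1-O(\vep)$ in place of $1-\vep$.

A \emph{run} is a string of consecutive blocks of one trajectory, read forwards or backwards. A \emph{chain} is a sequence of runs with two properties:
\begin{enumerate}[label=(\alph*)]
\item the last block of each run is in contact with the first block of the next;
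\item any two runs on the same trajectory are disjoint and separated by at least one block.
\end{enumerate}
For a chain, let $k$ be the number of runs and $r$ the number of blocks. Let $X$ be the sum of the displacements, in the direction of reading, of the blocks that are not first in their runs.

\emph{Step 1: counting chains.} Fix a unit vector $e$. We claim that, with probability tending to $1$, every chain of regular blocks with $k\leq h$ whose first block meets $B(0,3L)$ satisfies
\begin{equation}\label{e:chain}
\frac{2\sqrt d\,e\cdot X}{\sqrt t}+\vep k\leq\frac{(4+10\vep)r}{h^2}+\sqrt h .
\end{equation}

Prescribe lattice paths $w_1,\ldots,w_k$ whose numbers of steps $|w_i|$ are multiples of $\sigma$. We bound the expected number of $k$-tuples of forward runs that satisfy (b) and follow these paths. Group the runs by trajectory, and order each group in time. By \eqref{e:palm} and the Mecke formula, the first run of a group contributes $(u/\sigma)(2d)^{-|w_i|}$. Each later run contributes at most $(2d)^{-|w_i|}$ times
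\[
\sup_{x,y}\sum_{j\geq1}p_{j\sigma}(x,y)\lesssim\sigma^{-d/2}.
\]
Such a grouping is built by adding the runs one at a time. Each run either opens a new group or takes one of at most $2k$ places in the existing groups. The expected number is therefore at most
\begin{equation}\label{e:moment}
\prod_{i=1}^k\Bigl(\frac u\sigma+Ck\sigma^{-d/2}\Bigr)(2d)^{-|w_i|}=\prod_{i=1}^k(1+o(1))\frac u\sigma(2d)^{-|w_i|}.
\end{equation}
Here we used $k\sigma^{1-d/2}/u\lesssim h^{d-1}/\Lambda\to0$.

Give a chain the weight $\exp\{2\sqrt d\,e\cdot X/\sqrt t+\vep k-(4+10\vep)r/h^2\}$, which is a product over its runs. We sum it against \eqref{e:moment}, beginning with the last run. The first block of that run must meet the sausage of a regular block. By (R2) and \eqref{e:hit1}, the sum over this first block is at most
\[
(1+o(1))(1+\vep)u\psi(\sigma)=(1+\vep+o(1))h^{-2}.
\]
There are two directions of reading, and in either of them the remaining blocks are summed as a simple random walk. Since
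\[
\EE_0\exp\{2\sqrt d\,e\cdot S_\sigma/\sqrt t\}=\exp\{(2+o(1))h^{-2}\},
\]
the sum over the remaining blocks, and over their number, is at most $(1+o(1))h^2/(2+10\vep)$. The run thus contributes a factor of at most
\[
\frac{e^\vep(1+\vep+o(1))}{1+5\vep}\leq1-\vep .
\]
The same bound applies successively to each run except the first. The first run contributes at most $C(u/\sigma)L^dh^2$, which is bounded by a power of $\Lambda$. So the expected total weight is bounded by a power of $\Lambda$. A chain that violates \eqref{e:chain} has weight above $e^{\sqrt h}$, and Markov's inequality proves the claim.

Choose a finite set of unit vectors $e$ such that $\max_ee\cdot x\geq(1-\vep)|x|$ for all $x$. From now on we assume that $\Omega_\vep$ occurs and that the claim holds for all of these vectors.

\emph{Step 2: from paths to chains.} Let $\pi$ be a path in $\cI^u$ within $B(0,3L)$ whose endpoints are at least $L$ apart. Lift it to a sequence of visits. Assign each visit to a block, a visit shared by two neighbours going to the later one. Let $\mathsf b_0$ be the block of the first visit, and let $\mathsf b_{i+1}$ be the block entered immediately after the last visit to $\mathsf b_i$. This produces distinct blocks $\mathsf b_0,\ldots,\mathsf b_q$, the last of which contains the final visit. Successive blocks are neighbours or are in contact.

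Suppose that $0<i<q$ and that $\mathsf b_i$ is clean. By (C3), $\mathsf b_{i-1}$ is a neighbour of $\mathsf b_i$. The lifted path never returns to $\mathsf b_{i-1}$, so its next exit from $\mathsf b_i$ leads to the other neighbour. By (C1) and (C2), it makes at least
\[
(1-\vep)\gamma\sigma-2m\geq(1-2\vep)\gamma\sigma
\]
steps inside $\mathsf b_i$ before that exit. These steps are disjoint for different $i$.

As long as the sequence contains two blocks that are neighbours but not successive, delete the blocks between them. What remains splits into maximal runs, which form a chain with the same first and last blocks. If it has more than $h$ runs, keep only the first $h$. Let $r_0$ be the number of clean blocks in the resulting chain. By the previous paragraph and the definition of $\Omega_\vep$,
\begin{equation}\label{e:cost}
\text{length}(\pi)\geq(1-2\vep)\gamma\sigma(r_0-2),\qquad r_0\geq(1-\vep)r-hk .
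\end{equation}
Substituting the second inequality in \eqref{e:chain} gives
\begin{equation}\label{e:chain2}
\frac{2\sqrt d(1-\vep)|X|}{\sqrt t}+\frac{\vep k}2\leq\frac{(4+10\vep)r_0}{(1-\vep)h^2}+\sqrt h .
\end{equation}

If no run was discarded, (R1) gives $|X|\geq L-k(2h^{1/10}\sqrt\sigma+1)=L-o(k\sqrt t)$. Otherwise $k=h$, while $L/\sqrt t\sim h^{2/3}$. In both cases the left hand side of \eqref{e:chain2} is at least $2\sqrt d(1-\vep)L/\sqrt t$. As $\sqrt h=o(L/\sqrt t)$, we obtain
\[
r_0\geq(1-O(\vep))\frac{\sqrt d}2\,\frac{h^2L}{\sqrt t}.
\]
By \eqref{e:cost} and \eqref{e:bu}, the length of $\pi$ is at least $(1-O(\vep))b_uL$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix a small $\vep$ and a large integer $l_0$, depending on $\vep$. In this proof $c$ and $C$ depend only on $d$. Put
\[
l_k=4^kl_0,\qquad u_k=u\prod_{j\geq k}\bigl(1+l_j^{-1/2}\bigr).
\]
Let $L_0$ be the length of Proposition \ref{p:local} for the intensity $u_0$, and let $\beta_0=(1-\vep)b_{u_0}$. Define
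\[
L_{k+1}=l_kL_k,\qquad\beta_{k+1}=\bigl(1-3l_k^{-1/2}\bigr)\beta_k .
\]
For small $u$ we have $L_k\geq l_k$ for all $k$. By \eqref{e:psi} and Proposition \ref{p:lln}, $b_{u_0}\sim(u/u_0)^{1/2}b_u$. So $\beta_k\geq(1-2\vep)b_u$ for all $k$ if $l_0$ is large.

Say that a point is \emph{$k$-fast} if it is $(L_k,\beta_k)$-fast. Let $P_k$ be the probability that $0$ is $k$-fast at intensity $u_k$, and let $\Gamma_k=\lfloor L_k/d\rfloor\bbz^d$.

Any path can be cut successively into pieces, each ending when it first reaches distance $L_k$ from its own starting point. If the endpoints of the path are $R$ apart, there are at least $R/(L_k+1)-1$ complete pieces. A complete piece has length at least $\beta_kL_k$, unless the point of $\Gamma_k$ nearest to its start is $k$-fast.

Suppose that all $k$-fast points of $\Gamma_k\cap B(0,4L_{k+1})$ lie in one ball of radius $\sqrt{l_k}L_k$. Let $U$ be the concentric ball of radius $(\sqrt{l_k}+1)L_k$. Take a path in $B(0,3L_{k+1})$ whose endpoints are at least $L_{k+1}$ apart. Cut up its part before the first visit to $U$ and its part after the last visit, or the whole path if it misses $U$. This gives at least $l_k-3\sqrt{l_k}$ complete pieces, each of length at least $\beta_kL_k$. Hence $0$ is not $(k+1)$-fast.

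If $0$ is $(k+1)$-fast, there are therefore two $k$-fast points in $\Gamma_k\cap B(0,4L_{k+1})$ at distance at least $\sqrt{l_k}L_k$. Lemma \ref{l:dec}, with $r=3L_k$ and $\delta=l_k^{-1/2}$, yields
\[
P_{k+1}\leq(Cl_k)^{2d}\Bigl(P_k^2+\exp\bigl\{-cl_k^{-1/2}uL_k^{d-2}\bigr\}\Bigr).
\]
We have $uL_0^{d-2}\to\infty$, and $L_k\geq l_kL_0/4$ for $k\geq1$. For small $u$ the exponential term is thus at most $l_k^{-12d}$ for every $k$. By Proposition \ref{p:local}, $P_0\leq l_0^{-6d}$ for small $u$. If $l_0$ is large, induction gives
\begin{equation}\label{e:Pk}
P_k\leq l_k^{-6d},\qquad k\geq0 .
\end{equation}

Now let $|z|\geq h\sqrt t$. Since $L_0=o(|z|)$, there is $k$ with $L_k\leq\vep|z|<L_{k+1}$. By \eqref{e:Pk} and monotonicity in the intensity, the probability that $\Gamma_k\cap B(0,3|z|)$ contains a $k$-fast point of $\cI^u$ is at most
\[
C(l_k/\vep)^dl_k^{-6d}\leq\vep,
\]
again for large $l_0$. With overwhelming probability, $|\hat0|\leq\sqrt t$ and $|\hat z-z|\leq\sqrt t$. Suppose that there is no such fast point and that these two inequalities hold. Stop a geodesic from $\hat 0$ to $\hat z$ when it first leaves $B(0,|z|-2\sqrt t)$, and cut it into pieces as above. We get
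\[
D(0,z)\geq\Bigl(\frac{|z|-3\sqrt t}{L_k+1}-1\Bigr)\beta_kL_k\geq(1-4\vep)b_u|z| .
\]
This has probability at least $1-\vep-o(1)$, uniformly in $z$. Since $\vep$ is arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Ranges and Contacts}\label{app:A}

We begin with the hitting estimate.

\begin{proof}[Proof of Theorem \ref{t:hit}]
Let $q_n=\sum_x\PP_x\{S[0,n]\text{ meets }A\}$. Summed over $x$, the probability in \eqref{e:last} equals $\capa(A)$ for each $j$. Hence $q_n\geq(n+1)\capa(A)$.

Put $s=\lfloor t/h^4\rfloor$. A walk that meets $A$ by time $n$ either makes its last visit by time $n+s$, or returns to $A$ more than $s$ steps after its first visit. By the strong Markov property and \eqref{e:late},
\[
q_n\leq(n+s+1)\capa(A)+Cq_n\capa(A)s^{1-d/2}.
\]
Since $\capa(A)s^{1-d/2}\lesssim h^{2d-4}/\Lambda\leq1/h$, we obtain, for every $n$,
\begin{equation}\label{e:qn}
q_n\leq(1+C/h)(n+s+1)\capa(A).
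\end{equation}
For $n\geq\sigma$ this proves \eqref{e:hit1}.

For \eqref{e:hit2}, cover $[0,n]$ by $\lceil n/s\rceil$ intervals of length $s$. On the event in question, the walk meets $A$ during one of these intervals, and one of two things happens.

The first possibility is that its diameter over that interval exceeds $\sqrt n$. Summing over the time and place of the visit to $A$, and using $n/s\gtrsim h^2$, we see that this contributes at most $Cn\,\#A\,e^{-ch^2}=o(n\psi(t))$.

The second possibility is that its diameter over the $n$ steps before the interval, or the $n$ steps after it, exceeds $(M-1)\sqrt n/2$. The measure $\sum_x\PP_x$ is invariant under time shifts, and these increments are independent of the walk on the interval. By \eqref{e:basic} and \eqref{e:qn}, the contribution is at most
\[
C(n/s)q_se^{-cM^2}\lesssim n\capa(A)e^{-cM^2}.\qedhere
\]
\end{proof}

For $b\geq2$, call a time $i$ a \emph{$b$-cut} of a portion of the walk if no visit of that portion at a time $\leq i$ is in contact with one at a time $\geq i+b$.

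\begin{lemma}\label{l:cut}
For a portion of $n\geq b$ steps, the probability that a given time is not a $b$-cut is at most $Cb^{2-d/2}$ if $d\geq5$, and at most $C\log(2n/b)/\log b$ if $d=4$.
\end{lemma}

\begin{proof}
Cover the times up to $i$ by the intervals $[i+b-2j,\,i+b-j]$, $j=b,2b,4b,\ldots$. By the Markov property at time $i+b-j$ and \eqref{e:late}, the walk on such an interval is in contact with $S[i+b,\infty)$ with probability at most $C\psi(j)j^{1-d/2}$. Sum over $j\leq 2n$ and use \eqref{e:psi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lln}]
Let $d\geq5$. The limit $a$ exists by subadditivity. Fix $b$ so large that each time is a $b$-cut of $S[0,n]$ with probability at least $1/2$. If $i\in[0,n-b]$ is a $b$-cut, every lifted path from time $0$ to time $n$ contains a visit with time in $(i,i+b)$. Consider only $b$-cuts that are multiples of $b$. The visits attached to two of them are at different sites if a third lies between them. So $d_n+1$ is at least half the number of these cuts. It follows that $a>0$, and that $g(n)\sim\gamma n$ uniformly in $m\leq n\leq t$.

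Let $d=4$. For two independent walks from the origin,
\[
\PP\{S^1[0,n]\cap S^2[1,n]=\emptyset\}=(\log n)^{-1/2+o(1)};
\]
see Section 4.4 of \cite{La}. If $S[0,i]\cap S[i+1,n]=\emptyset$, every path from $S_0$ to $S_n$ in the trace graph uses the edge from $S_i$ to $S_{i+1}$. Hence $g(n)\gtrsim n(\log n)^{-2/3}$.

Next, let $\sigma\leq n\leq t$ and $b=\lfloor m/\log t\rfloor$. Divide $[0,n]$ into intervals $[i,i+m]$ and a remainder. Suppose that $i$ and $i+m-b$ are $b$-cuts of $S[0,n]$. Then every lifted path from time $0$ to time $n$ has a part that goes from a time in $(i,i+b)$ to a time in $(i+m-b,i+m)$, using only times in $(i,i+m)$. The length of this part is at least the distance between $S_i$ and $S_{i+m}$ in the graph of $S[i,i+m]$, minus $2b$. The parts belonging to different intervals are disjoint. By Lemma \ref{l:cut} and subadditivity,
\[
\Bigl\lfloor\frac nm\Bigr\rfloor\Bigl(g(m)-2b-Cm\frac{\log\log t}{\log t}\Bigr)\leq g(n)\leq\frac nm\,g(m)+m .
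\]
As $g(m)\gtrsim m(\log t)^{-2/3}$, this gives $g(n)/n\sim g(m)/m$. Taking $n=t$ identifies the common value as $\gamma$.

Finally, let $d\geq4$ and $\sigma\leq n\leq t$. The diameter of the graph generated by $S[0,n]$ is at most $2m$ plus a sum of $\lfloor n/m\rfloor$ independent copies of $d_m$. The capacity of its sausage is at most a sum of $\lceil n/m\rceil$ independent copies of $\capa(S[0,m]+\cN)$. These two majorants have means $(1+o(1))\gamma n$ and $(1+o(1))\psi(n)$, and their summands are bounded by $Cm$. By Hoeffding's inequality, each differs from its mean by more than a fixed proportion with probability at most
\begin{equation}\label{e:hoeff}
2\exp\{-c(n/m)(\log t)^{-2}\},
\end{equation}
which is $O(\Lambda^{-q})$ for every $q$. The variables $d_n$ and $\capa(S[0,n]+\cN)$ lie below these majorants and have asymptotically the same means. Their normalized differences from the majorants thus tend to $0$ in $L^1$. This proves the convergence in probability.
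\end{proof}

\begin{proof}[Proof of Proposition \ref{p:good}]
By \eqref{e:palm} and \eqref{e:basic}, with overwhelming probability every block that meets $B(0,\Lambda\sqrt t)$ starts in $B(0,2\Lambda\sqrt t)$. The mean number of blocks starting there is bounded by a power of $\Lambda$. By the Mecke formula it suffices to consider a two-sided walk $S$ in an independent interlacement. We must show that, with overwhelming probability, the $h$ blocks of $S[0,h\sigma]$ are regular and at most $\vep h$ of them are not clean.

Regularity follows from \eqref{e:basic} and \eqref{e:hoeff}. Conditions (C1) and (C2) fail for a given block with probability $o(1)$, by Proposition \ref{p:lln} and Lemma \ref{l:cut} with $b=m$. They depend only on the increments of that block and of its neighbours. Apply Hoeffding's inequality to each residue class modulo $3$. With overwhelming probability, (C1) or (C2) fails for at most $\vep h/2$ blocks.

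It remains to treat (C3). Let $A$ be the sausage of $S[0,h\sigma]$. If its blocks are regular, then $\capa(A)\leq\psi(t)$. By \eqref{e:late}, every set $A'$ with $\capa(A')\leq\psi(t)$ satisfies
\begin{equation}\label{e:return}
\sup_x\PP_x\{S[\sigma,\infty)\text{ meets }A'\}\leq Ch^{d-2}/\Lambda\leq h^{-2}.
\end{equation}
We mark some portions of $\sigma$ steps, in two ways.

First, mark the $j$th block of $S[0,h\sigma]$ if it is in contact with one of the first $j-2$ blocks. Given those blocks, and provided that they are regular, this has probability at most $h^{-2}$. Treating odd and even $j$ separately, we find that at most $h^{1/4}$ blocks are marked, with overwhelming probability.

Second, condition on $S[0,h\sigma]$, with all its blocks regular. Consider the two outer halves of $S$, and the forward parts of the other trajectories from their first entrance to $A$. These are independent simple random walks, and their number is two plus a Poisson variable of bounded mean. On each of them mark the first $\sigma$ steps. Then repeatedly mark $\sigma$ steps from the first visit to $A$ after the preceding marked portion. By \eqref{e:return}, the number of portions marked on each walk has a geometric tail. With overwhelming probability at most $h^{1/4}$ portions are marked in this way, and all of them have diameter at most $h^{1/10}\sqrt\sigma$.

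Every block of $S[0,h\sigma]$ that violates (C3) is in contact with a marked portion. Two regular blocks in contact with the same marked portion start within distance $r\sqrt\sigma$ of each other, where $r=4h^{1/10}$. By \eqref{e:late}, a walk visits a given ball of radius $r\sqrt\sigma$ after time $Cr^2\sigma$ with probability at most $1/2$. So the number of later blocks that start within distance $r\sqrt\sigma$ of the start of a given block is dominated by $Cr^2$ times a geometric variable. With overwhelming probability this number is below $h^{1/2}$ for each of the $h$ blocks. In that case at most $2h^{1/4}(h^{1/2}+1)\leq\vep h/2$ blocks violate (C3).
\end{proof}

\section{Connectivity and Decoupling}\label{app:B}

The arguments in this appendix are versions of those in \cite{RS} and \cite{Sz}. We give them in full, because we need the dependence on $u$ and both definitions of the graph.

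\begin{lemma}\label{l:many}
Let $n\geq2$ and $N,k\geq1$. Take $N$ independent simple random walks with arbitrary starting points. With probability at least $1-2^{-k}$, the union of their first $2kn$ steps has capacity at least $c\min\{N\psi(n),n^{d/2-1}\}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the total occupation measure of the walks during $(n,2n]$. Its mass is $Nn$. By \eqref{e:basic} and \eqref{e:psi}, the expected denominator in \eqref{e:energy} is at most
\[
CNn\sum_{j=1}^nj^{1-d/2}+CN^2n^2n^{1-d/2}\lesssim\frac{Nn^2}{\psi(n)}+N^2n^{3-d/2}.
\]
Markov's inequality gives the asserted capacity with probability at least $1/2$, whatever the starting points. Apply this to $k$ successive time intervals of length $2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:glue}]
Fix $\delta\in(0,1/10)$ and put $J=\lceil4(d+1/\delta)\rceil$. We claim that for every $y\geq\Lambda^\delta$ the following holds with probability at least $1-\exp\{-y^c\}$:
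\begin{quote}
the graph $\cI^u$ meets $B(0,\sqrt{ty})$, and any two of its vertices in $B(0,3\sqrt{ty})$ are joined by at most $2J+5$ portions of trajectories, each of at most $ty^2$ steps.
\end{quote}
The first assertion fails with probability at most $\exp\{-c\Lambda y\}$. For the second, put $n=\lfloor ty\rfloor$ and $k=\lceil y^{1/(10d)}\rceil$, and use blocks of $n$ steps. Note that
\begin{equation}\label{e:ybounds}
u\psi(n)\gtrsim\sqrt y,\qquad y\lesssim un^{d/2-1}\leq y^{d+1/\delta}.
\end{equation}
By \eqref{e:palm} and \eqref{e:basic}, outside an event of probability $y^Ce^{-ck}$, every block that meets $B(0,3\sqrt{ty})$ starts in $B(0,k\sqrt n)$, and at most $e^k$ blocks start there. The mean number of blocks starting there is at most $y^C$.

Split the interlacement into $J+3$ independent clouds of equal intensity. For a block starting in $B(0,k\sqrt n)$, let $A_0$ be the range of the $2kn$ steps of its trajectory from the start of the block. For $1\leq i\leq J$, consider the other trajectories of the $i$th cloud that meet $A_{i-1}$. Keep at most $\lceil y^{d+1/\delta}\rceil$ of them, chosen at random. Let $A_i$ be the union of their first $2kn$ steps after entering $A_{i-1}$.

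Apply the Mecke formula, Lemma \ref{l:many}, the Poisson tail bound and \eqref{e:ybounds}. Outside an event of probability $y^Ce^{-ck}$, all the blocks under consideration satisfy
\[
u\capa(A_0)\gtrsim\sqrt y,\qquad\capa(A_i)\geq\min\bigl\{y^{1/4}\capa(A_{i-1}),\ cn^{d/2-1}\bigr\},\quad1\leq i\leq J .
\]
By \eqref{e:basic}, we may also require that each walk used has diameter at most $k\sqrt n$. By the choice of $J$, we then have
\begin{equation}\label{e:AJ}
\capa(A_J)\gtrsim n^{d/2-1},\qquad A_J\subset B(0,R),\qquad R=(J+2)k\sqrt n .
\end{equation}

For any two blocks, one of the last three clouds contains neither of their trajectories. Fix one of these three clouds and condition on all the others. Let $A_J$ and $A_J'$ satisfy \eqref{e:AJ} and belong to two blocks outside the fixed cloud. By \eqref{e:last} and the local limit theorem, a walk started in $B(0,R)$ meets $A_J'$ within $R^2$ steps with probability at least $c\capa(A_J')R^{2-d}$. The number of trajectories of the fixed cloud that enter $A_J$ and meet $A_J'$ within the next $R^2$ steps is therefore Poisson, with mean at least
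\[
cun^{d/2-1}k^{2-d}\gtrsim\sqrt y .
\]
A union bound over the three clouds and at most $e^{2k}$ pairs of blocks shows that all pairs are connected in this way, outside an event of probability $3e^{2k-c\sqrt y}$. Since $2kn$ and $R^2$ are at most $ty^2$, the claim follows.

The claim gives $\PP\{\Delta(0)>(2J+5)ty^2\}\leq\exp\{-y^c\}$ for all $y\geq\Lambda^\delta$. Hence $\|\Delta(0)\|_4\lesssim t\Lambda^{2\delta}$. For $y=\Lambda^\delta$, the event of the claim is overwhelming. On its intersection with $\Omega_{1/20}$, \eqref{e:convert} gives $\Delta(0)\lesssim\gamma t\Lambda^{2\delta}$. On the complement we use the Cauchy--Schwarz inequality and $1/\gamma\lesssim\Lambda$. Thus $\|\Delta(0)\|_2\lesssim\gamma t\Lambda^{2\delta}$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dec}]
Let $K=B_1\cup B_2$, and let $U$ be the union of the two concentric balls of radius $s/3$. An \emph{excursion} runs from an entrance to $K$ until the next exit from $U$. The graph inside $B_i$ is an increasing function of the set of excursions that start in $B_i$. Let $\mu$ be the law of an excursion started from the measure $e_K$, so that $\mu$ has total mass $\capa(K)$.

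Let $z\notin U$ and $y\in B_i$. The harmonic measure estimates in Section 6.5 of \cite{LL} bound the probability that a walk from $z$ enters $B_i$ at $y$ by $Cs^{2-d}e_{B_i}(y)$. Moreover, $e_{B_i}(y)\leq2e_K(y)$. Indeed, a walk that has moved a large multiple of $r$ away from $B_i$, but is still far from the other ball, avoids $K$ forever with probability at least $1/2$. So, after an exit from $U$, the law of the next excursion is at most $Cs^{2-d}\mu$. Put $\theta=Cs^{2-d}\capa(K)$. By hypothesis, $\theta$ is at most a small constant multiple of $\delta$.

At intensity $v$, the trajectories with exactly $j$ excursions form independent Poisson processes, $j\geq1$. For $j=1$ the intensity lies between $v(1-\theta)\mu$ and $v\mu$. For $j\geq2$ it is at most $v(Cs^{2-d})^{j-1}\mu^{\otimes j}$. Hence all the excursions can be coupled to lie in the union of a Poisson process of intensity $v\mu$ and $N$ further independent excursions with law $\mu/\capa(K)$, where
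\[
\log\EE e^N=v\capa(K)\sum_{j\geq2}\theta^{j-1}(e^j-1)\leq C\theta v\capa(K).
\]
Let $N'$ be an independent Poisson variable with mean $\delta v\capa(K)/2$. Then
\[
\PP\{N>N'\}\leq\EE e^{N-N'}\leq\exp\{-c\delta v\capa(K)\}.
\]
On the event $N\leq N'$, the excursions lie in a Poisson process of intensity $(1+\delta/2)v\mu$. For that process the events $E_1$ and $E_2$ are independent. Since $1+\delta/2\leq(1+\delta)(1-\theta)$, that process is in turn dominated by the excursions of the interlacement of intensity $(1+\delta)v$. As $\capa(K)\gtrsim r^{d-2}$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Asselah et~al.(2019)]{ASS}
A.~Asselah, B.~Schapira and P.~Sousi (2019). Capacity of the range of random walk on $\bbz^4$. \emph{Ann. Probab.} 47, 1447--1497.

\bibitem[Biggins(1976)]{Bi}
J.~D. Biggins (1976). The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8, 446--459.

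\bibitem[\v Cern\'y and Popov(2012)]{CP}
J.~\v Cern\'y and S.~Popov (2012). On the internal distance in the interlacement set. \emph{Electron. J. Probab.} 17, no.~29.

\bibitem[Chen and Samorodnitsky(2021)]{CS}
Z.~Chen and G.~Samorodnitsky (2021). A new shape of extremal clusters for certain stationary semi-exponential processes with moderate long range dependence. arXiv preprint, July 2021.

\bibitem[Croydon(2009)]{Cr}
D.~A. Croydon (2009). Random walk on the range of random walk. \emph{J. Stat. Phys.} 136, 349--372.

\bibitem[Croydon and Shiraishi(2023)]{CrS}
D.~A. Croydon and D.~Shiraishi (2023). Scaling limit for random walk on the range of random walk in four dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59, 166--184.

\bibitem[Drewitz et~al.(2014)]{DRS}
A.~Drewitz, B.~R\'ath and A.~Sapozhnikov (2014). On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} 55, 083307.

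\bibitem[Erhard and Poisat(2016)]{EP}
D.~Erhard and J.~Poisat (2016). Asymptotics of the critical time in Wiener sausage percolation with a small radius. \emph{ALEA} 13, 417--445.

\bibitem[Hern\'andez-Torres et~al.(2023)]{HPR}
S.~Hern\'andez-Torres, E.~B. Procaccia and R.~Rosenthal (2023). The chemical distance in random interlacements in the low-intensity regime. \emph{Comm. Math. Phys.} 400, 1697--1730.

\bibitem[Jain and Orey(1968)]{JO}
N.~C. Jain and S.~Orey (1968). On the range of random walk. \emph{Israel J. Math.} 6, 373--380.

\bibitem[Kingman(1975)]{Ki}
J.~F.~C. Kingman (1975). The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3, 790--801.

\bibitem[Lawler(1991)]{La}
G.~F. Lawler (1991). \emph{Intersections of Random Walks}. Birkh\"auser, Boston.

\bibitem[Lawler and Limic(2010)]{LL}
G.~F. Lawler and V.~Limic (2010). \emph{Random Walk: A Modern Introduction}. Cambridge University Press.

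\bibitem[R\'ath and Sapozhnikov(2012)]{RS}
B.~R\'ath and A.~Sapozhnikov (2012). Connectivity properties of random interlacement and intersection of random walks. \emph{ALEA} 9, 67--83.

\bibitem[Sznitman(2010)]{Sz}
A.-S. Sznitman (2010). Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171, 2039--2087.

\end{thebibliography}

\end{document}
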